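\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Short Proofs for Large Monochromatic Diameter Two Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent\underline{Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fowler proved that every two-coloring of the edges of $K_n$ contains a
monochromatic diameter two subgraph on at least $\lceil 3n/4\rceil$
vertices, that this is best possible, and that with $k\ge 3$ colors the
corresponding number is $n/k+O(1)$. We give short proofs of these results.
For $k\ge4$ we use a different coloring, which also lowers the additive
constant.
\end{abstract}

\section{Introduction}

The monochromatic cliques promised by Ramsey's Theorem may have only
logarithmic size. Erd\H os asked what happens when cliques are replaced by
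\emph{diameter two subgraphs}, that is, subgraphs in which any two vertices
are joined by a path of at most two edges lying in the subgraph. Let
$f_k(n)$ be the largest integer such that every $k$-coloring of the edges of
$K_n$ has a monochromatic diameter two subgraph on at least $f_k(n)$
vertices. The largest monochromatic star at a vertex gives
$f_k(n)\ge 1+(n-1)/k$. Fowler \cite{F} showed that this is asymptotically
sharp for $k\ge3$, whereas $f_2(n)=\lceil 3n/4\rceil$.

The two-color result also appears in the paper of Erd\H os and Fowler
\cite{EF} on subgraphs that may use several colors. Gy\'arf\'as \cite{G} gave
a short proof of the weaker statement in which the middle vertex of a path may
lie outside the chosen set; see \cite{GS} for this history. The extra
difficulty in the full statement is that deleting a vertex can destroy the
short paths between other pairs. For related questions, including larger
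diameters, see \cite{M,RSS}.

In Section 2 we prove that $f_2(n)=\lceil 3n/4\rceil$. The extremal coloring,
Lemma 1 and the plan of repeatedly deleting vertices are taken from \cite{F},
and the final division into four sets is as in \cite{F,G}. The new step is
Lemma 2. It treats all orders of deletion at once by a single minimal choice,
and it replaces the four layered families of sets in \cite{F} together with
the long proof that they are disjoint.

In Section 3 we prove that $f_3(6s+1)\le 2s+3$ when $3$ divides $s$. The
coloring is Fowler's, and Lemmas 3 and 5 are condensed versions of his
arguments. In Lemma 4 we keep his count in short intervals, but replace his
analysis of minimum vertex covers by a simple dichotomy.

In Section 4 we prove that $f_k(n)\le\lceil n/k\rceil+2$ for $k\ge4$ and
$n>2k$. At $n=2sk+1$ this is $2s+3$, compared with $2s+7$ in \cite{F}. One
lemma takes the place of the eight used there. The price is that our color
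classes for $k\ge4$, unlike Fowler's, are not circle graphs. The only outside
facts used in the paper are the classical decompositions of a complete graph
into Hamilton cycles or perfect matchings.

Restricting a coloring to fewer vertices creates no new subgraphs, so $f_k(n)$
is nondecreasing in $n$. The bounds above therefore give
\[
 1+\frac{n-1}{k}\ \le\ f_k(n)\ \le\ \frac nk+9
 \qquad\text{for all $k\ge3$ and all $n\ge1$.}
\]

\section{Two Colors}

We begin with the upper bound. Divide the vertex set $V$ of $K_n$ into parts
$V_1,V_2,V_3,V_4$, each with at least $\lfloor n/4\rfloor$ vertices. Make the
edges between $V_i$ and $V_{i+1}$ red for $i=1,2,3$, and make all other edges
blue. No red path of at most two edges joins $V_1$ to $V_4$, and no blue one
joins $V_2$ to $V_3$. So a monochromatic diameter two subgraph misses a whole
part, and has at most $n-\lfloor n/4\rfloor=\lceil 3n/4\rceil$ vertices.

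Now fix an arbitrary red-blue coloring. A pair of distinct vertices of a set
$S\subseteq V$ is \emph{red violated in $S$} if no red path of at most two
edges joins them inside $S$. Such a pair stays red violated in every subset of
$S$ that contains it. \emph{Blue violated} pairs are defined in the same way.

\begin{lemma}
A red violated pair in $S$ and a blue violated pair in $S$ are disjoint.
\end{lemma}

\pf Suppose that $\{x,y\}$ is red violated and $\{x,z\}$ is blue violated.
Then $xy$ is blue and $xz$ is red, so $y\ne z$. If $yz$ is red, then $xzy$ is a
red path; if it is blue, then $xyz$ is a blue path. Both are impossible. \done

A \emph{red sequence} is a sequence of pairs $p_1,p_2,\ldots,p_r$, with chosen
vertices $x_i\in p_i$, such that each $p_i$ is red violated in
$V\setminus\{x_1,\ldots,x_{i-1}\}$. Thus it records a run of the process that
finds a red violated pair, deletes one of its vertices, and repeats.
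\emph{Blue sequences} are defined likewise.

\begin{lemma}
Every pair of a red sequence is disjoint from every pair of a blue sequence.
\end{lemma}

\pf Take a red sequence with pairs $p_i$ and chosen vertices $x_i$, and a blue
sequence with pairs $q_j$ and chosen vertices $y_j$. Suppose that $p_i$ meets
$q_j$, with $i+j$ as small as possible. By minimality, $p_i$ contains none of
$y_1,\ldots,y_{j-1}$, and $q_j$ contains none of $x_1,\ldots,x_{i-1}$. Hence
both pairs lie in
\[
 S=V\setminus\{x_1,\ldots,x_{i-1},\,y_1,\ldots,y_{j-1}\}.
\]
In $S$ the pair $p_i$ is red violated and the pair $q_j$ is blue violated,
contrary to Lemma 1. \done

\begin{theorem}
For every $n\ge1$ we have $f_2(n)=\lceil 3n/4\rceil$.
\end{theorem}

\pf Only the lower bound remains. Let $R$ be the union of all pairs of all red
sequences, and define $B$ similarly for blue. These sets are disjoint by
Lemma 2, so by symmetry we may assume that $|R|\le n/2$. If $V$ has no blue
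violated pair, the whole blue graph is a diameter two subgraph. Otherwise fix
such a pair $\{b,b'\}$. It lies in $B$, so $b,b'\notin R$. Split $R$ into two
classes according to the color of the edge to $b$.

Every pair $p$ of a red sequence has one vertex in each class. Indeed, only
vertices of $R$ are ever deleted, so $p$ is red violated in a set containing
$b$ and $b'$. The edges from $p$ to $b$ are therefore not both red. If they
were both blue, then both edges from $p$ to $b'$ would be red, because
$\{b,b'\}$ is blue violated in $V$; this too is impossible.

One of the two classes, say $D$, has at most $\lfloor n/4\rfloor$ vertices.
Start with $V$ and, as long as the remaining set has a red violated pair,
delete the vertex of that pair which lies in $D$. Such a vertex exists at each
step, since the pairs used form a red sequence. When the process stops, at
least $n-|D|\ge\lceil 3n/4\rceil$ vertices remain, and the red edges among them
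form a diameter two subgraph. \done

\section{Three Colors}

Let $t\ge1$ and $n=18t+1$, and take the integers modulo $n$ as vertices. We
write $[a,b]$ for the set of residues of $a,a+1,\ldots,b$, and $\pm A$ for
$A\cup(-A)$. Sums and differences of sets are taken elementwise. A set $S=-S$
of nonzero residues determines a \emph{circle graph}, in which $x$ and $y$ are
adjacent when $x-y\in S$. Let $C_1,C_2,C_3$ be the circle graphs determined by
\[
 S_1=\pm[1,3t],\qquad S_2=\pm[3t+1,5t]\cup[8t+1,10t],\qquad
 S_3=\pm[5t+1,8t].
\]
These three sets partition the nonzero residues.

In each of the following lemmas, $X$ is the vertex set of a diameter two
subgraph $H$ of the graph $C_i$ in question. Call a nonzero residue
\emph{forbidden} if it lies in neither $S_i$ nor $S_i+S_i$. No two elements of
$X$ differ by a forbidden residue. Rotations and the reflection $x\mapsto-x$
are automorphisms of $C_i$, so we may rotate or reflect $X$ freely.

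\begin{lemma}
In $C_1$ we have $|X|\le 6t+1$.
\end{lemma}

\pf Assume $0\in X$. All residues outside $[-6t,6t]$ are forbidden, including
$6t+1$. So $X\setminus\{0\}$ is covered by the $6t$ pairs $\{y,\,y-6t-1\}$ with
$1\le y\le 6t$, and it contains at most one element of each. \done

\begin{lemma}
In $C_2$ we have $|X|\le 6t+1$.
\end{lemma}

\pf Put $L=[3t+1,5t]$ and $M=[8t+1,10t]=-M$. Then
$L-L=M+M=[-2t+1,2t-1]$. The sets $S_2$, $\pm(L+L)=\pm[6t+2,10t]$ and
$\pm(L+M)=\pm[11t+2,15t]$ all lie in $[3t+1,15t]$. Hence every residue in
$[2t,3t]$ is forbidden.

If no two elements of $X$ differ by $t$, then $X$, $X+2t$ and $X+3t$ are
pairwise disjoint, and $|X|\le n/3$.

Otherwise $x,x+t\in X$ for some $x$, and so $X$ misses $[x+2t,x+4t]$. The step
across this interval, from one element of $X$ to the next, is longer than $2t$.
As its length is not forbidden, it is longer than $3t$. After a rotation we
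therefore have $X\subseteq[0,15t]$. Any $5t$ consecutive residues include at
most $2t$ elements of $X$: if $p$ is the first of these elements, the others
avoid $p+[2t,3t]$, so they lie in the $2t-1$ pairs $\{p+y,\,p+y+3t\}$ with
$1\le y\le 2t-1$, at most one in each pair. Thus $|X|\le 3\cdot2t+1$. \done

\begin{lemma}
In $C_3$ we have $|X|\le 6t+3$.
\end{lemma}

\pf Put $N=[5t+1,8t]$, so that $-N=[10t+1,13t]$. Since
\[
 N+N=[10t+2,16t],\quad -N-N=[2t+1,8t-1],\quad N-N=[-3t+1,3t-1],
\]
every residue in $M=[8t+1,10t]$ is forbidden. Assume $0\in X$, and put
$T=[13t+1,18t]$. Then $X\subseteq\{0\}\cup\pm(N\cup T)$. By reflection it
suffices to prove that $|X\cap(N\cup T)|\le 3t+1$. Let $Y=X\cap N$.

If $Y$ is nonempty, then $Y+M$ is a subset of $T$ that misses $X$. It has at
least $2t+|Y|-1$ elements, since it contains $\min Y+M$ and also $y+10t$ for
each other $y\in Y$. Hence
\[
 |X\cap(N\cup T)|\le|Y|+5t-(2t+|Y|-1)=3t+1.
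\]
If $Y$ is empty, all neighbors of $0$ in $H$ lie in $-N$. An element of
$X\cap T$ is two steps from $0$ in $H$, so it lies in $-N-N$ or in $N-N$. These
sets meet $T$ only in $[15t+2,18t]$, which has $3t-1$ elements. \done

\begin{theorem}
If $s$ is a positive multiple of $3$, then the edges of $K_{6s+1}$ can be
partitioned into three circle graphs whose diameter two subgraphs all have at
most $2s+3$ vertices. In particular $f_3(6s+1)\le 2s+3$.
\end{theorem}

\pf Take $t=s/3$ and apply Lemmas 3, 4 and 5. \done

\section{Four or more colors}

\begin{theorem}
If $k\ge4$ and $n>2k$, then $f_k(n)\le\lceil n/k\rceil+2$.
\end{theorem}

One color will form $k$ disjoint cliques. Each of the other colors will consist
of half graphs (bipartite graphs defined by an inequality $x\le y$) arranged
along cycles, and will be handled by the following lemma.

\begin{lemma}
Let $m\ge3$, and let $F$ be a vertex-disjoint union of directed cycles of
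length at least four. Let $G$ be a graph on $V(F)\times\{1,\ldots,m\}$ in which
every edge has the form $\{(i,x),(j,y)\}$, where $i\to j$ is an arc of $F$ and
$x\le y$. Then every diameter two subgraph $H$ of $G$ has at most $m+2$
vertices.
\end{lemma}

\pf Since $H$ is connected, it lies over one cycle of $F$. Number the vertices
of this cycle in order modulo its length $l$, and let
$A_i=\{x:(i,x)\in V(H)\}$. As $l\ge4$, two vertices $(i,x)$ and $(i+1,y)$ have
no common neighbor in $G$. If both belong to $H$, they must therefore be
adjacent. Consequently
\begin{equation}\label{order}
 \max A_i\le\min A_{i+1}\qquad\text{whenever both sets are nonempty.}
\end{equation}

If no $A_i$ is empty, following (\ref{order}) around the cycle shows that all
the $A_i$ are the same one-element set. Then $H$ is a cycle, so it has at most
$5\le m+2$ vertices.

If some $A_i$ is empty, then $H$ lies over a path. Since $H$ has diameter at
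most two, the nonempty sets $A_i$ are consecutive and there are at most three
of them. By (\ref{order}), their widths $\max A_i-\min A_i$ sum to at most
$m-1$. Hence $|V(H)|\le(m-1)+3$. \done

\noindent\underline{Proof of Theorem 3.}\
Put $m=\lceil n/k\rceil\ge3$. By monotonicity it suffices to color the complete
graph on $\{1,\ldots,k\}\times\{1,\ldots,m\}$. Give color $k$ to the edges whose
ends have the same first coordinate. The components in this color have $m$
vertices. For the remaining edges we use two classical facts (see \cite{A}):
the edges of $K_k$ can be partitioned into $(k-1)/2$ Hamilton cycles when $k$
is odd, and into $k-1$ perfect matchings when $k$ is even.

Suppose that $k$ is odd, and orient the Hamilton cycles
$F_1,\ldots,F_{(k-1)/2}$. If $i\to j$ is an arc of $F_c$, give the edge
$\{(i,x),(j,y)\}$ color $2c-1$ when $x\le y$, and color $2c$ when $x>y$.
Lemma 6 applies to color $2c-1$ with $F=F_c$, and to color $2c$ with $F_c$
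reversed.

Suppose that $k$ is even. Let the matchings be $M_1,\ldots,M_{k-1}$, and read
these indices and the colors $1,\ldots,k-1$ cyclically. If $ij\in M_c$, give the
edge $\{(i,x),(j,y)\}$ color $c$ when $x+y\le m+1$, and color $c+1$ otherwise.
Fix a color $c$. Its edges lie over $M_{c-1}\cup M_c$, which is a disjoint union
of even cycles of length at least four. Choose a bipartition $(I,J)$ of this
union. Direct $M_c$ from $I$ to $J$ and $M_{c-1}$ from $J$ to $I$, so that the
cycles become directed. For $j\in J$, relabel $(j,y)$ as $(j,y')$, where
$y'=m+1-y$. Consider an edge $\{(i,x),(j,y')\}$ of color $c$ with $i\in I$ and
$j\in J$. Either $ij\in M_c$, in which case $i\to j$ and $x\le y'$, or
$ij\in M_{c-1}$, in which case $j\to i$ and $y'<x$. So Lemma 6 applies again.

In both cases every monochromatic diameter two subgraph has at most $m+2$
vertices. \done

For even $k$, every second inequality in (\ref{order}) is strict, and the same
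count gives $m+1$. Comparing this with the star bound, we obtain the exact
value $f_k(n)=\lceil n/k\rceil+1$ whenever $k\ge4$ is even, $n>2k$ and
$n\not\equiv1\pmod k$.

\end{document}
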